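# Reasoning about Data Repetitions with Regular Modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of repeating values LRV is a linear-time temporal logic over words with multiple data, in which one can ask whether a value occurs again. We study all its extensions by regular modalities, that is, by regular properties of the word as seen by one data value. We isolate two decidable properties. A modality is *forward* if it ignores past occurrences of the value, and *elastic* if it cannot detect idle periods of the value in a periodic word. We prove that an extension is decidable if and only if all its modalities are forward or all are elastic. Hence LRV has exactly two maximal decidable regular extensions. When both properties hold, satisfiability is 2EXPSPACE-complete. The other decidable cases are Ackermann-complete, where the lower bound in the forward case assumes closure under derivatives. When models are constrained by a pushdown automaton, elasticity alone is the frontier of decidability. We also show that the known 3EXPSPACE bound for forward-EMSO² is optimal.

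## 1. Introduction

**Following one value.** In a word with multiple data, each position assigns values from an infinite domain to finitely many variables. Logics over such words usually stay decidable by following one value at a time, and two families dominate.

The first contains LTL with one register and future operators, which is decided with well-quasi-orders [DL09]. The second contains two-variable logic, data automata [BDM+11] and BD-LTL [KSZ10], which are decided by reachability in vector addition systems with states (VASS). Neither family is primitive recursive. Class automata [BL10] bring their features together and are undecidable.

**Motivations.** Demri, Figueira and Praveen [DFP16], continuing [DDG12], ask how precisely a decision procedure must count once a logic can demand that a value be repeated. They settle two cases. Demands on the future give the 2EXPSPACE-complete logic LRV, which corresponds to coverability. Adding demands on the past gives a logic equivalent to VASS reachability.

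Other mechanisms have been examined individually [FS09, KSZ10, DHLT14]. This leaves open whether there is a third decidable family, and whether LRV is elementary for a general reason. We address these questions for all mechanisms that a finite automaton can describe.

**Our contribution.** We extend LRV by an arbitrary finite set $\mathcal K$ of regular modalities, and we call a modality forward or elastic when it satisfies certain effectively checkable equations. The results are as follows.

i. Satisfiability is decidable exactly when all modalities are forward or all are elastic. Every decidable extension is in ACKERMANN.

ii. Every modality that is not forward yields exact counters, and so Ackermann-hardness.

iii. Every modality that is not elastic yields zero tests, provided that exact counters are available or that $\mathcal K$ is closed under derivatives.

iv. Forward and elastic modalities keep the logic 2EXPSPACE-complete. Among sets closed under derivatives, these are the only elementary extensions.

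v. For models constrained by a pushdown automaton, satisfiability is decidable exactly when all modalities are elastic.

vi. Forward-EMSO² is 3EXPSPACE-complete, which answers a question of [DFP16].

One case is left incomplete. For forward, non-elastic sets that are not closed under derivatives, we prove the Ackermann upper bound but no matching lower bound.

Several ingredients are inherited. The well-quasi-order argument follows [DL09], and counting values by their automaton state follows [BDM+11]. Reversing time to obtain coverability comes from [DFP16, DHLT14]. The new parts are elasticity, its use in eliminating updates that affect all values at once, and the proofs that every failure of either property can be exploited.

The closest work on the frontier of decidability concerns restrictions of class automata [ACW12, Wu11] and two-variable logic with regular predicates [GMR26]. Those formalisms read a single word of labels, which leaves room for a hierarchy of zero tests. Our modalities apply to arbitrary formulas and may be used many times, so the results are incomparable with theirs.

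## 2. Preliminaries

### 2.1. Logics with Regular Modalities

Fix an infinite set $\mathbb D$ of values. A *model* $\sigma$ is a finite non-empty sequence of valuations of the variables in $\mathbb D$.

A *signature* is a finite ordered alphabet $A$, partitioned into *public* letters $B$ and *private* letters $P$. A *modality* is a regular language $K\subseteq A^*\#A^*$ over some signature, where the *marker* $\#$ is a new symbol. An *instance* $\iota$ of $K$ assigns a formula $\iota_a$ to each letter $a$ and a variable $\mathtt x_p$ to each private letter $p$.

Position $j$ *emits* the letters $a$ such that $\sigma,j\models\iota_a$. Public letters are seen by every value, whereas $p$ is seen only by $\sigma(j)(\mathtt x_p)$. Let $\mathrm{view}_j(d)$ list, in the order of $A$, the letters emitted at $j$ and seen by $d$. With $d=\sigma(i)(\mathtt x)$, we put

$$\sigma,i\models K[\iota](\mathtt x)\iff \mathrm{view}_0(d)\cdots\mathrm{view}_i(d)\ \#\ \mathrm{view}_{i+1}(d)\cdots\mathrm{view}_{|\sigma|-1}(d)\in K.$$

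The modality $\mathrm{Rep}=p^*\#p^+$, with no public letter, expresses the future obligation $\mathtt x\approx\langle\iota_p?\rangle\mathtt x_p$ of LRV. For a finite set $\mathcal K$ of modalities, the formulas of $\mathrm{LRV}[\mathcal K]$ are

$$\phi::=\mathtt x\approx\mathtt y\mid \mathtt x\approx\mathsf X\mathtt y\mid K[\iota](\mathtt x)\mid\neg\phi\mid\phi\wedge\phi\mid\mathsf X\phi\mid\phi\,\mathsf U\,\phi\mid\mathsf X^{-1}\phi\mid\phi\,\mathsf S\,\phi,$$

where $K\in\mathcal K\cup\{\mathrm{Rep}\}$. The atom $\mathtt x\approx\mathsf X\mathtt y$ compares $\mathtt x$ with the next value of $\mathtt y$, and the temporal operators have their usual meaning.

We write $\mathrm{SAT}(\mathcal K)$ for the satisfiability problem. The remaining atoms of LRV can be eliminated in polynomial time, and $\mathrm{SAT}(\emptyset)$ is 2EXPSPACE-complete [DFP16].

### 2.2. Properties

From now on, $\#$ counts as a private letter. Let $\pi$ erase all private letters, and let $h:(A\cup\{\#\})^*\to M$ be the syntactic morphism of $K$. We call $h(w)$ the *image* of $w$.

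For an idempotent $e\in M$, an *$e$-word* is a word $w$ with $h(\pi(w))=e$. A concatenation of $e$-words is again an $e$-word. If the private letters of $w$ are $p_1,\dots,p_k$, in order, then $w^I$ denotes $w$ with every $p_j$ for $j\notin I$ erased.

**Definition 2.1.** A modality $K$ is *forward* if $u\#v\in K\iff\pi(u)\#v\in K$ for all $u,v\in A^*$. It is *elastic* if the following hold for every idempotent $e$ and every $e$-word $w$ with $k$ private letters:

- **(E1)** $e\,h(w)\,e=e\,h(w^{[1,i]})\,e\,h(w^{[i+1,k]})\,e$ for all $0\le i\le k$;
- **(E2)** if $E=h(w)$ is idempotent, then $EeE=E$.

Think of a periodic public word. By (E1), a value may interrupt its activity and resume it some periods later. By (E2), a value that is active in every period may pause.

Both properties are decidable, because they only involve the computable sets of pairs $(h(u),h(\pi(u)))$, for $u$ with or without markers. Every modality without public letters is elastic, since then $e=1$. Here are some examples, with $b$ public and $p$ private.

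| The value… | Language | Forward | Elastic |
|---|---|---|---|
| occurs later | $p^*\#p^+$ | yes | yes |
| has occurred | $p^+\#p^*$ | no | yes |
| next occurs after an even number of $b$'s | $A^*\#(bb)^*pA^*$ | yes | yes |
| occurs before the next $b$ | $A^*\#pA^*$ | yes | no |
| occurs after some later $b$ | $A^*\#A^*bA^*pA^*$ | yes | no |
| has occurred since the last $b$ | $A^*p\#A^*$ | no | no |

For $l\in A^*\#A^*$, the *derivative* of $K$ by $l$ is
$$\partial_lK=A^*\#\{v: lv\in K\}.$$
A modality has finitely many derivatives. Closing $\mathcal K$ under derivatives allows an automaton to be started at the current position in any state reached after the marker, much as with the connectives of extended temporal logic [Wol83].

**Theorem 2.2.** *Let $\mathcal K$ be a finite set of modalities.*

- **(I)** *If all are forward and elastic, then $\mathrm{SAT}(\mathcal K)$ is 2EXPSPACE-complete.*
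- **(II)** *If all are elastic and some is not forward, then it is Ackermann-complete.*
- **(III)** *If all are forward and some is not elastic, then it is in ACKERMANN. It is Ackermann-complete if $\mathcal K$ is closed under derivatives.*
- **(IV)** *If some is not forward and some is not elastic, then it is undecidable.*

### 2.3. Basics on Counter Systems

A counter machine has increments, decrements and zero tests. An *accepting* run goes from the initial to the final state, with all counters zero at both ends. In a *gainy* run, counters may also increase spontaneously. A VASS is a machine without zero tests. We use the following results.

- **(F1)** The existence of an accepting run is undecidable [Min67].
- **(F2)** For VASS, it is Ackermann-complete [LS19, CO21, Ler21]. For VASS with a pushdown stack, it is decidable [GKM26].
- **(F3)** Reachability of a control state in a VASS is in EXPSPACE [Rac78].
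- **(F4)** The existence of a gainy accepting run is Ackermann-hard. This is the time reversal of the result for lossy machines [Sch10].
- **(F5)** Let $(q_i,\mathbf v_i)_i$ be a sequence in $Q\times\mathbb N^d$ in which the entries of $\mathbf v_i$ are at most $k(i+1)$. If no $i<j$ satisfy $q_i=q_j$ and $\mathbf v_i\le\mathbf v_j$, then its length is bounded by an Ackermannian function of $|Q|+d+k$ [FFSS11].

## 3. The Price of Looking Back: Exact Counters

We first fix the conventions shared by all our lower bounds.

### 3.1. Encoding Runs

Each position carries a label, encoded by equalities between auxiliary variables. The word of labels can be confined to the language of a given finite automaton. The *value* of a position is the value of $\mathtt x$ there, and an *$a$-value* is the value of a position labelled $a$. Using Rep, we can state that:

- $a$ is a *key*, meaning that distinct $a$-positions have distinct values;
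- $a\to b$, meaning that the value of each $a$-position occurs at a later $b$-position;
- $a\not\to b$, meaning that it occurs at no later $b$-position.

A *channel* of $K$ is an instance in which letters are emitted by designated labels and all private letters are attached to $\mathtt x$. A *query* prescribes the truth value of $K[\iota](\mathtt x)$ at all positions with a given label.

To *play* a word $u$ on a channel is to insert a factor built from the letters of $u$, in order, as follows.

- A public letter gives one position, which emits it.
- A private letter gives any number of positions that emit it, all with a label *reserved* for this occurrence of the letter. Reserved labels are keys unless stated otherwise.
- Positions reserved for $\#$ emit nothing and carry the query.

We play $u$ *for $a$* if we also require every $a$-value to be an $\ell$-value, for each reserved label $\ell$. Every $a$-value then sees exactly $u$ in this factor. When the factor comes after all $a$-positions, the requirement is simply $a\to\ell$. In the intended models, the reserved positions carry exactly the $a$-values.

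Given a counter machine, let the labels spell a path from its initial to its final state. For every counter $c$, require that $\mathrm{inc}_c$ and $\mathrm{dec}_c$ be keys and that $\mathrm{inc}_c\to\mathrm{dec}_c$. Each increment then has its own later decrement, called its *partner*.

Such a model is *exact* if every decrement is a partner. It is *punctual* if no zero test on $c$ lies between an increment of $c$ and its partner.

**Lemma 3.1.** *The machine has a gainy accepting run iff there is a punctual model. It has an accepting run iff there is an exact and punctual model.*

*Proof.* Given a punctual model, let $c$ hold the number of its increments whose partner is still to come. This defines a gainy accepting run, with one gain before each decrement that is not a partner.

Conversely, in a gainy run we may assume that gains occur only when a decrement meets a zero counter, since this only lowers the counters. Match increments with decrements in last-in-first-out order. Use one fresh value for each pair and for each unmatched decrement. Runs without gains correspond to exact models in both directions. ∎

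### 3.2. Anchoring Values

**Lemma 3.2.** *Suppose that $K\in\mathcal K$ is not forward. Let $a$ be a key and $a'$ a label. By adding a prefix, a suffix and a constant number of constraints, we can require exactly that every $a'$-value be an $a$-value.*

*Proof.* Take a word witnessing that $K$ is not forward, and erase the private letters before its marker one at a time, from left to right. Some erasure changes membership in $K$. So there are a public word $z$, a letter $p\in P$ and words $u,v$ such that exactly one of $zpu\#v$ and $zu\#v$ lies in $K$.

On a new channel, play $z$ in the prefix, let every $a$-position emit $p$, and play $u\#v$ for $a'$ in the suffix. Let the query prescribe the truth value of $zpu\#v\in K$.

Since $a$ is a key, an $a'$-value sees $zpu\#v$ if it is an $a$-value, and $zu\#v$ otherwise. Hence the constraints imply the requirement. When the requirement holds, the intended suffix satisfies them. ∎

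Applying the lemma to $(\mathrm{inc}_c,\mathrm{dec}_c)$ for each counter enforces exactness. Lemma 3.1 and (F2) give the following.

**Proposition 3.3.** *If some modality of $\mathcal K$ is not forward, then $\mathrm{SAT}(\mathcal K)$ is Ackermann-hard.*

Lemma 3.2 also lets us play a word for $a'$ *before* the $a'$-positions, by applying it to each reserved label.

## 4. The Price of Noticing Idle Periods: Zero Tests

**Proposition 4.1.** *Let $K\in\mathcal K$ be non-elastic, and assume one of the following:*

- **(A)** *some modality of $\mathcal K$ is not forward;*
- **(B)** *$K$ is forward and $\mathcal K$ is closed under derivatives.*

*Then punctuality can be enforced by a formula of polynomial size. That is, the formula forces the encoded run to be punctual, and every model constructed from a run in Lemma 3.1 extends to a model of the formula.*

We may assume that the machine begins and ends by testing all its counters. Different counters use different channels and labels, so we describe the construction for one counter $c$. There are two cases.

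### 4.1. When (E1) Fails

Let $w$ be an $e$-word with private letters $p_1,\dots,p_k$, and let $g=\pi(w)$. A set $T\subseteq[1,k-1]$ cuts $[1,k]$, after each of its elements, into intervals $I_1,\dots,I_s$. Put
$$w_T=w^{I_1}\,g\,w^{I_2}\,g\cdots g\,w^{I_s}.$$
This is the word $w$ with a pause after each $p_j$ for $j\in T$.

A failure of (E1) says that one pause can be noticed. The difficulty is that further pauses might hide it. The next lemma rules this out.

**Lemma 4.2.** *If (E1) fails, there are such a word $w$, an index $1\le i<k$ and words $l,r$ with the following property. For every $T\ni i$, exactly one of $lgwgr$ and $lgw_Tgr$ lies in $K$.*

*Proof.* For a word $w$ violating (E1), the map $V(T)=e\,h(w_T)\,e$ is not constant. Choose $T_0$ maximal such that $V(T_0)\ne V([1,k-1])$, and pick $i\in[1,k-1]\setminus T_0$.

Replace $w$ by the $e$-word $w_{T_0}$, and $g$ by its public projection. Since $e$ is idempotent, the new map is $T\mapsto V(T_0\cup T)$. By maximality, it takes the value $V([1,k-1])$ on every $T\ni i$, and it takes a different value on $\emptyset$. As $h$ is syntactic, some context $(l,r)$ separates these two values. ∎

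Note that $lwr$ contains exactly one marker.

**Construction under (A).** The channel of $c$ plays $l$, then $g$, then a sequence of *rounds*, and finally $r$. The words $l$ and $r$ are played for $\mathrm{inc}_c$. A round plays $w$ and then $g$, and all rounds share the reserved keys $\ell_1,\dots,\ell_k$ for $p_1,\dots,p_k$.

The *slot* of a round is the point just after its $\ell_i$-positions. The instructions of the machine are placed in the slots. A zero test on $c$ completes the current round and opens the next one, up to its slot.

We require each $\mathrm{inc}_c$-value to occur at the labels
$$\ell_1,\dots,\ell_i,\ \mathrm{inc}_c,\ \mathrm{dec}_c,\ \ell_{i+1},\dots,\ell_k$$
in this order. The occurrences at $\ell_1,\dots,\ell_i$ are enforced by Lemma 3.2, the later ones by $\to$, and the order by $\not\to$. The query prescribes the truth value of $lgwgr\in K$.

Consider an $\mathrm{inc}_c$-value. Let $T$ be the set of $j$ such that it meets $\ell_j$ and $\ell_{j+1}$ in different rounds. Its view has the same image as $lgw_Tgr$, so the query forces $i\notin T$. The increment and its partner therefore lie in the same slot, and no zero test on $c$ separates them.

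Conversely, in a punctual model, give each $\mathrm{inc}_c$-value all of $p_1,\dots,p_k$ in the round of its increment, and use no other values at reserved labels. All constraints then hold.

**Construction under (B).** Let $l'$ be the prefix of $lgw$ that ends with $p_i$. We claim that the marker lies in $l'$.

Otherwise, since $K$ is forward, we could erase $p_1,\dots,p_i$ from both $lgwgr$ and $lgw_{\{i\}}gr$ without changing membership. The resulting words have the same image, which contradicts Lemma 4.2.

Now use a channel of $\partial_{l'}K$. Omit $l$ and the labels $\ell_1,\dots,\ell_i$, and place the query at the $\mathrm{inc}_c$-positions. Everything else is unchanged, and Lemma 3.2 is no longer needed.

If $v$ is the view of an $\mathrm{inc}_c$-value after its increment, then $l'v$ has the image of $lgw_Tgr$ for some $T\subseteq[i,k-1]$. Moreover, $i\in T$ exactly when the value meets $\ell_{i+1}$ in a later round than its increment. We conclude as before.

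### 4.2. When (E1) Holds and (E2) Fails

Let $w$ be an $e$-word whose image $E$ is idempotent and satisfies $EeE\ne E$. The word $w$ has no marker. Otherwise $E=EE$ would be the image of a word with two markers, which is the zero of $M$.

**Lemma 4.3.** *A concatenation of $e$-words, one of which is public, does not have image $E$.*

*Proof.* Suppose it does. Then $E=UeV$, where each of $U$ and $V$ is $1$ or the image of an $e$-word. By (E1), $eVUe=eVeUe$. Hence
$$E=EE=U\,eVUe\,V=(UeV)\,e\,(UeV)=EeE,$$
a contradiction. ∎

So a value whose view has image $E$ must be active in every period.

For each $m\ne E$ that is the image of a marker-free $e$-word, fix a context $(l_m,r_m)$ separating $m$ from $E$. It contains exactly one marker.

**Construction under (A).** We use one channel for each such $m$. It plays $l_m$ for $\mathrm{inc}_c$ before the run, and $r_m$ for $\mathrm{inc}_c$ after the run. Its query prescribes the truth value of $l_mwr_m\in K$.

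Each zero test on $c$ plays $w$ simultaneously on all these channels, with reserved labels that are *not* keys. At those labels we only allow values that have a later $\mathrm{inc}_c$ or no later $\mathrm{dec}_c$.

Between the two contexts, an $\mathrm{inc}_c$-value sees one $e$-word for each test. The queries force the concatenation of these words to have image $E$. If a test lay between the increment and its partner, the value would see only public letters during that test. This contradicts Lemma 4.3.

Conversely, in a punctual model, every $\mathrm{inc}_c$-value may be given the whole of $w$ in every test. It then sees a positive power of $w$, whose image is $E$.

**Construction under (B).** The marker lies in $l_m$, because a forward modality cannot separate two $e$-words placed before the marker. Use channels of $\partial_{l_m}K$, omit $l_m$, and place the queries at the $\mathrm{inc}_c$-positions. The argument above applies to the tests that follow the increment, and there is at least one such test.

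This proves Proposition 4.1. Combining it with Lemmas 3.1 and 3.2 and with (F1) and (F4), we obtain the remaining lower bounds.

**Corollary 4.4.** *In case (IV) of Theorem 2.2, $\mathrm{SAT}(\mathcal K)$ is undecidable. In case (III), it is Ackermann-hard if $\mathcal K$ is closed under derivatives.*

## 5. From Satisfiability to Counter Systems

### 5.1. Monitors

Fix a formula $\phi$ of size $n$. A *frame* records the truth values of all subformulas at a position, and the equalities among the variables at this position and the next.

The usual tableau construction gives an automaton $\mathcal A$ of size $2^{\mathrm{poly}(n)}$. It accepts the sequences of frames that start with $\phi$ true and respect the local atoms and the Boolean and temporal connectives.

The frames determine what each instance emits. For each modal subformula $K[\iota](\mathtt x)$, each frame also makes a *claim*: the view of the value of $\mathtt x$, with the marker placed here, is in $K$ or is not.

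A *correct run* is an accepted sequence of frames together with valuations that obey its equalities and make all claims right. By induction on subformulas, $\phi$ is satisfiable iff there is a correct run.

The claims about a value $d$ are checked by a deterministic *monitor*, which reads each frame together with the set of variables holding $d$. For each modal subformula, it stores:

- the image of the view of $d$ so far;
- the set of *open claims* $(m,b)$, where $b$ is a claimed truth value and $m$ is the image, so far, of the corresponding marked view.

We call its states *types*, and there are $2^{O(n)}$ of them. A type is *final* if all its open claims are right.

When all modalities are forward, the first component is unnecessary. A new claim starts from the image of the public past, which we store in the states of $\mathcal A$. A type is then just a set of open claims, initially empty, and each claim evolves independently of the others.

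### 5.2. Forward Modalities

**Proposition 5.1.** *If all modalities of $\mathcal K$ are forward, then $\mathrm{SAT}(\mathcal K)$ is in ACKERMANN.*

*Proof.* Take a shortest correct run. After position $i$, let $q_i$ consist of the state of $\mathcal A$, the last frame and the types of the current values. Let $\mathbf v_i$ count the other values of each non-empty type. Its entries are at most $n(i+1)$.

Suppose that $i<j$, $q_i=q_j$ and $\mathbf v_i\le\mathbf v_j$. There is then a permutation of $\mathbb D$ that maps valuation $i$ to valuation $j$, and maps each value with a non-empty type at time $i$ to a value with that type at time $j$.

Rename the prefix up to $i$ by this permutation, and append the positions after $j$. Every claim open at the junction was open on the same value in the original run, and it has the same future. Later claims depend only on the image of the public past and on the future. So we obtain a shorter correct run, a contradiction.

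By (F5), the run has at most Ackermannian length, and exhaustive search finds it. ∎

### 5.3. Stretching Views

In general, a public letter changes the types of all values at once, which a VASS cannot do. We show that an elastic modality can be evaluated as if all private letters lay in different periods.

By Ramsey's theorem, there is $N$ such that every sequence of $N$ elements of $M$ has a non-empty consecutive subsequence whose product is idempotent.

A *plan* of a public word $z$ is a factorisation $z=z_1\cdots z_s$ in which each factor is a single letter or is declared *deep*. A deep factor must have an idempotent image $e$. It must also be immediately preceded by $N$ consecutive groups of factors, and immediately followed by $N$ such groups, each group having image $e$.

The *shape* of a plan lists the images of its factors and says which are deep.

**Lemma 5.2.** *Every public word has a plan whose number of factors is bounded in terms of $K$.*

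*Proof.* By Simon's theorem [Sim90], every non-empty word has a factorisation tree of height bounded in terms of $M$. In this tree, each inner node either has two children or has children that all share one idempotent image.

Build plans from the leaves upwards. At a node with at most $2N$ children, concatenate their plans. At any other node, keep the plans of the first $N$ and the last $N$ children, and merge the remaining children into one deep factor. A tree of height $H$ gives at most $(2N+1)^H$ factors. ∎

Fix a plan of $z$ and a word $v$ with $\pi(v)=z$. For a deep factor $z_j$, let $v_j$ be the part of $v$ from the first to the last letter of $z_j$. If $v_j$ has $k$ private letters, put
$$\widehat{v_j}=z_j\,v_j^{\{1\}}\,z_j\,v_j^{\{2\}}\,z_j\cdots v_j^{\{k\}}\,z_j.$$
Let $\widehat v$ be obtained from $v$ by replacing each such $v_j$ with $\widehat{v_j}$.

**Lemma 5.3.** *If $K$ is elastic, then $h(\widehat v)=h(v)$.*

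*Proof.* We perform the replacements one at a time. A replacement preserves the image of the public projection of the factor concerned. So when we reach $v_j$, with $e=h(z_j)$, it is still preceded and followed by $N$ consecutive $e$-words. Here, private letters lying between factors are attached to an adjacent group.

On each side, some consecutive groups form an $e$-word with an idempotent image $E$, and $E=EeE$ by (E2). The image of the whole word can therefore be written
$$m\,e\,h(l)\,h(v_j)\,h(r)\,e\,m',$$
where $l$ and $r$ are $e$-words and $m,m',l,r$ do not depend on $v_j$.

Two applications of (E1) give
$$e\,h(lv_jr)\,e=e\,h(l)\,e\,h(v_j)\,e\,h(r)\,e.$$
Applying (E1) after each private letter of $v_j$ gives $e\,h(v_j)\,e=h(\widehat{v_j})$. Hence $h(v_j)$ may be replaced by $h(\widehat{v_j})$ in the first expression. ∎

### 5.4. Elastic Modalities

**Proposition 5.4.** *If all modalities of $\mathcal K$ are elastic, then $\mathrm{SAT}(\mathcal K)$ is in ACKERMANN. If they are also forward, it is in 2EXPSPACE.*

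*Proof.* Choose a shape for each modal subformula. By Lemma 5.2 there are $2^{O(n)}$ choices, and we try them all.

*Annotating the frames.* We mark where the factors begin and end in the public word of each instance. We also give every emitted private letter, and every possible position of the marker, an *address*. The address is one of the following:

- the gap between factors in which the letter lies, including the gaps at both ends;
- the deep factor $z_j$ containing it, together with the images $\alpha$ and $\beta$ of the parts of $z_j$ before and after it.

For each instance, an automaton of constant size checks these annotations. So $\mathcal A$ remains of exponential size.

*Making the monitor passive.* For a marked view $v$, the element $h(\widehat v)$ is obtained from the product of the entries of the shape by inserting one term for each private letter $p$ of $v$. If $p$ lies in a gap, the term $h(p)$ goes in that gap. If $p$ lies in a deep factor with image $e$, the term $\alpha\,h(p)\,\beta\,e$ goes after that entry. Terms in the same place are kept in the order of $v$.

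Let the monitor compute these products instead of the true images. By Lemma 5.3, it checks the same claims.

With each partial product, the monitor stores the last address it has read. On reading its next private letter or marker, it first multiplies by the intervening entries of the shape. It multiplies by the remaining entries only when testing finality. Consequently, *the type of a value does not change at positions where no variable holds it*.

*Building the VASS.* Take one counter for each type. The control state holds the state of $\mathcal A$, the last frame and the types of the current values. A move to the next position has three steps.

1. For each value that is not carried over from the current position, either decrement the counter of some type or take a fresh value of the initial type.
2. Increment the counters for the types of the values that are not carried over to the next position.
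3. Update the types of the new current values.

Taking values before releasing them respects the disequalities between adjacent positions. After the last position, the VASS releases the current values and may decrement the counters of final types.

Throughout, a counter holds the number of values of its type that have occurred and are not current. Accepting runs therefore correspond to correct runs. The VASS has exponential size, so (F2) gives the first statement.

*The forward case.* Apply Lemma 5.3 to views whose private letters before the marker have been erased. Types are again sets of independent claims.

Suppose the VASS reaches its final configuration from its initial state with *arbitrary* initial counters. Regard each initial token as a fresh value carrying some additional claims. Dropping those claims leaves a correct run.

Thus $\phi$ is satisfiable iff the reversed VASS can reach the initial control state from the final configuration. By (F3), this is decidable in doubly exponential space. ∎

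*Proof of Theorem 2.2.* The upper bounds are Propositions 5.1 and 5.4. The lower bound in (I) is that of LRV. The other lower bounds are Proposition 3.3 and Corollary 4.4. ∎

## 6. A Robust Frontier

To verify recursive programs, one constrains models by a pushdown automaton that reads, at each position, the equalities among the variables. Only one of the two decidable families survives this change. No closure assumption is needed here.

**Theorem 6.1.** *Satisfiability of $\mathrm{LRV}[\mathcal K]$ over models accepted by a given pushdown automaton is decidable iff all modalities of $\mathcal K$ are elastic.*

*Proof.* If they are all elastic, take the product of the automaton with the VASS of Proposition 5.4 and apply (F2).

Otherwise, we repeat the undecidability proof under assumption (A), replacing Lemma 3.2 by counting. That lemma is used only for pairs of keys $(a,a')$ such that $a\to a'$ holds in the intended models.

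Impose $a\to a'$ for each such pair. There are then at least as many $a'$-positions as $a$-positions, with equality iff every $a'$-value is an $a$-value. The pushdown automaton checks that the sum of these non-negative differences, over all pairs, is zero. ∎

## 7. Consequences for Other Data Logics

### 7.1. Temporal Logics

The procedures of Section 5 are effective in the automata that define the modalities. They therefore also apply when these automata are part of the formula.

**Corollary 7.1.** *LRV has exactly two maximal decidable extensions by regular modalities: the extension by all forward modalities and the extension by all elastic modalities. A finite set $\mathcal K$ closed under derivatives gives an elementary logic iff its modalities are both forward and elastic.*

The first extension contains LTL with one register and future operators. Indeed, a formula that stores a value is a Boolean combination of local equalities and regular properties of the future view of that value.

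The second contains every regular condition on the occurrences of a value, as used in data automata. Proposition 5.4 shows that, after annotating positions, it needs nothing more.

The table of Section 2.2 illustrates all four cases. Modular constraints on the distance to the next occurrence cost nothing. Asking for a recurrence before, or after, a given event gives an Ackermann-complete logic, since the other derivatives of these two modalities are constant or expressible with Rep. The single modality "has occurred since the last $b$" makes the logic undecidable.

### 7.2. Two-variable Logics

Forward-EMSO² is existential monadic two-variable logic with $<$, $+1$ and data equality, restricted to the quantifier patterns $\exists x\exists y$, $\forall x\forall y$ and $\forall x\exists y\,(x\le y\wedge\cdot)$. In [DFP16, Section 7] it is placed in 3EXPSPACE by an exponential translation to LRV, and the optimality of this bound is left open.

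**Theorem 7.2.** *Satisfiability for forward-EMSO² is 3EXPSPACE-complete.*

*Proof.* We use the chain systems of level 2 from [DFP16, Section 5]. Such a system has a finite control and several chains. Chain $\alpha$ has $2^{2^{f(\alpha)}}$ counters, with $f(\alpha)$ in unary, and a pointer that starts on the first counter.

An instruction increments or decrements the counter under a pointer, moves a pointer one step within its chain, or tests whether a pointer is at the first or last counter. It is 3EXPSPACE-hard to decide whether there is a path from an initial to a final state whose increments can be mapped injectively to later decrements of the same counter.

Let $m=\max_\alpha f(\alpha)$. We encode each transition by a block. For each index $j<2^m$, in order, the block has three positions called *in*, *out* and *tok*.

Unary predicates record $j$, the transition, and the $j$-th bit of every pointer. This bit is taken before the transition at *in* and *tok*, and after it at *out*.

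The following conditions are local, have polynomial-size descriptions, and so are expressible: the blocks are well formed, they follow the control graph, the pointers start at zero, and each block updates and tests its pointers correctly.

Next, we forbid two distinct positions to share both value and index when both are *out*, both are *tok* in incrementing blocks, or both are *tok* in decrementing blocks. We add three forward obligations.

1. Each *out* outside the last block has a later *in* with the same value, index and bits.
2. Each *tok* of index $j<2^m-1$ in an incrementing or decrementing block has a later *tok* of index $j+1$, with the same value, in a block of the same kind.
3. Each *tok* in a block incrementing $\alpha$ has a later *tok* with the same value, index and $\alpha$-bit, in a block decrementing $\alpha$.

We use a simple observation. Suppose two kinds of positions alternate as $abab\cdots ab$, and the $a$'s are mapped injectively to later $b$'s. Then each $a$ is mapped to the next $b$, by induction from the right.

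Applied to (1), this shows that each block passes its pointers to the next. Applied to (2), it shows that all *tok* positions of an incrementing or decrementing block share one value.

These values are distinct among incrementing blocks, and also among decrementing blocks. So (3) maps incrementing blocks injectively to later decrementing blocks with the same chain and pointer.

Conversely, such a path yields a model, by choosing a fresh value for each link in (1), each matched pair of blocks and each unmatched decrementing block. ∎

## 8. Conclusion

Two independent properties govern regular extensions of LRV. Forward modalities allow counting to be approximate, and elastic modalities allow it to proceed without zero tests. Decidability requires at least one of the two.

| | all elastic | some not elastic |
|---|---|---|
| **all forward** | 2EXPSPACE-complete | in ACKERMANN; complete if closed under derivatives |
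| **some not forward** | Ackermann-complete | undecidable |

We have not determined the complexity of the upper right case without closure under derivatives. Our lower bounds also use modalities in both polarities, so modalities restricted to positive occurrences may admit further decidable cases. A classification over infinite words remains open as well.
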